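\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theoremm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\d{\,{\rm d}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathcal D}}
\def\one{{\mathbf 1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\diams{\raisebox{1.5pt}{$\scriptstyle\diamond$} }

\title{Joint Brownian windings through It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the points around which one planar Brownian motion turns at least $n$ times, and an independent one at least $m\leq n$ times. Sauzedde proved that the area measure on this set, multiplied by $4\pi^2nm$, converges to the intersection measure of the two paths. We give a short proof, based on It\^o's formula for explicit holomorphic functions. It uses neither the law of the winding number nor a subdivision of the paths. It also removes the growth condition relating $m$ to $n$, and improves the error on the total mass from $m^{-1/2+\epsilon}$ to $m^{-1+\epsilon}$, in every $L^p$ and almost surely.
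\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{Werner}, W.~Werner measured the sets of points around which a planar Brownian motion $X:[0,1]\to\R^2$ turns many times. Close $X$ by the segment joining its endpoints, call $\theta_X(z)$ the winding number of this loop around a point $z$ that does not lie on it, and set
\[
\D^X_n=\{z:\theta_X(z)\geq n\},\qquad n\geq1 .
\]
Werner's second moment computation shows that $2\pi n|\D^X_n|$ tends to $1$ in $L^2$, where $|\cdot|$ is the area. I.~Sauzedde then bounded the error by $n^{-1/2+\epsilon}$, in $L^p$ and almost surely \cite{LAWA}, and proved that the measure $2\pi n\one_{\D^X_n}\d z$ converges to the occupation measure of $X$ (see \cite{BWE}, and \cite{Green} for $L^p$ bounds with H\"older test functions). Recently, Wang et al.\ \cite{Wang} reached the error $(\log n)^{13}/n$, even for a single winding level and for Lipschitz test functions, by cutting the path into short bridges whose winding laws are explicit.

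Our subject is the corresponding problem for two independent Brownian motions $X,Y:[0,1]\to\R^2$ with arbitrary deterministic starting points, which Sauzedde solved in \cite{Sauzedde}. For positive integers $n$ and $m$, we follow that paper and write
\[
\D^{X,Y}_{n,m}=\D^X_n\cap\D^Y_m,\qquad D^{X,Y}_{n,m}=|\D^{X,Y}_{n,m}|,\qquad \mu^{X,Y}_{n,m}=nm\,\one_{\D^{X,Y}_{n,m}}\d z .
\]
The intersection measure of $X$ and $Y$, whose definition is recalled in Section~\ref{sec:notations}, is denoted by $\ell^{X,Y}$. We prove the two theorems of \cite{Sauzedde} in the following stronger form.

\begin{theoremm}\label{th:area}
For all $p\in[1,\infty)$ and $\epsilon>0$, there is a constant $C$, independent of the starting points, such that
\[
\E\Big[\sup_{1\leq m\leq n}\Big(m^{1-\epsilon}\Big|nmD^{X,Y}_{n,m}-\frac{\ell^{X,Y}(\R^2)}{4\pi^2}\Big|\Big)^p\Big]\leq C .
\]
In particular, if $m=m(n)\leq n$ tends to infinity with $n$, then for every $\kappa<1$,
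\[
m^{\kappa}\Big(nmD^{X,Y}_{n,m}-\frac{\ell^{X,Y}(\R^2)}{4\pi^2}\Big)\underset{n\to\infty}{\longrightarrow}0
\]
almost surely and in $L^p$ for all $p\in[1,\infty)$.
\end{theoremm}

For two compactly supported finite measures $\mu$ and $\mu'$, let $d_1(\mu,\mu')$ be the supremum of $\int f\d(\mu-\mu')$ over the $1$-Lipschitz functions $f$ that vanish at $0$.

\begin{theoremm}\label{th:measure}
If $m=m(n)\leq n$ tends to infinity with $n$, then
\[
d_1\Big(\mu^{X,Y}_{n,m},\frac{\ell^{X,Y}}{4\pi^2}\Big)\underset{n\to\infty}{\longrightarrow}0
\]
almost surely and in $L^p$ for all $p\in[1,\infty)$. Moreover, $\mu^{X,Y}_{n,m}$ almost surely converges weakly to $\ell^{X,Y}/4\pi^2$.
\end{theoremm}

In \cite[Theorem 1]{Sauzedde}, $m$ is a non-decreasing function of $n$ with $n^{c_1}<m\leq n^{c_2}$, where $0<c_1<c_2\leq1$. The convergence is obtained there for $\kappa<\frac12$ in $L^p$, and for $\kappa<\frac12\frac{c_1(1+c_2)}{c_2(1+c_1)}$ almost surely; this last threshold is smaller than $\frac12$. A polynomial lower bound on $m$ is also assumed in \cite[Theorem 2]{Sauzedde}. Both statements are thus contained in ours.

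The proof in \cite{Sauzedde} is the only earlier one that we know of. It cuts the two paths into pieces and compares $D^{X,Y}_{n,m}$ with a sum over pairs of pieces. It needs bounds on the joint windings around several points, the exact law of the winding around one point, covariance estimates over quadruples of pieces, a bootstrap for the rate in $L^2$, and another one for the passage to $L^p$. None of these steps appears below, and we use no earlier result on windings. Apart from the existence of $\ell^{X,Y}$, our tools are It\^o's formula, the stochastic Fubini theorem and the Burkholder--Davis--Gundy inequality.

Several of the ideas that we combine are classical. Reading the winding angle on the logarithm of the path, a conformal martingale, is the basis of Durrett's proof \cite{Durrett} of Spitzer's theorem \cite{Spitzer} and of the work of Pitman and Yor \cite{PitmanYor}. Werner integrated regularised winding integrals over the plane in his work on Green's formula \cite{WernerGreen}. That It\^o's formula for a logarithmic potential produces an occupation term is the principle of the Tanaka formulas of Rosen \cite{Rosen} and Yor \cite{Yor}. The view of the intersection local time as an additive functional of one path, associated with the occupation measure of the other, is developed by Bass and Khoshnevisan \cite{BK}. What we believe to be new is the representation \eqref{eq:identity} below, and the estimate of its error terms in Proposition~\ref{prop:Z}.

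\section{Notations and main ideas}\label{sec:notations}

We identify $\R^2$ with $\mathbb C$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\sigma(f)$ for $\int f\d\sigma$. The occupation measure of $X$ and the normalised indicator function of $\D^X_n$ are
\[
\nu^X(f)=\int_0^1f(X_t)\d t,\qquad u^X_n=2\pi n\,\one_{\D^X_n}.
\]
For a positive measure $\sigma$ and $a\in(0,2)$, we set
\[
U_a\sigma(x)=\int\frac{\sigma({\rm d}z)}{|x-z|^a},\qquad [\sigma]_a=\sup_{x\in\R^2}U_a\sigma(x).
\]
For a real or complex function $f$, the symbols $U_af$ and $[f]_a$ refer to the measure $|f(z)|\d z$.

By \cite{GHR,LeGall}, there is almost surely a family of finite measures $\beta(y,\cdot)$ on $[0,1]^2$, weakly continuous in $y\in\R^2$, such that $\int_A\varphi(X_s-Y_t)\d s\d t=\int\varphi(y)\beta(y,A)\d y$ for all Borel sets $A$ and Borel functions $\varphi\geq0$. The measure $\beta(0,\cdot)$ is carried by $\{(s,t):X_s=Y_t\}$, and $\ell^{X,Y}$ is its image under $(s,t)\mapsto Y_t$. Hence, if $\varphi_r$ is the uniform probability density on the disc of centre $0$ and radius $r$, then for every bounded continuous $f$,
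\begin{equation}\label{eq:ell}
\ell^{X,Y}(f)=\lim_{r\to0}\int_0^1\!\!\int_0^1f(Y_t)\,\varphi_r(X_s-Y_t)\d s\d t\qquad\text{almost surely.}
\end{equation}

Both theorems will follow from a statement about one path.

\begin{proposition}\label{prop:one}
Let $b\in(1,2)$, $p\in[1,\infty)$ and $\epsilon>0$. There is a constant $C$ such that for every starting point, every $n\geq1$ and every bounded Borel function $f:\R^2\to\R$,
\begin{align}
\big\|[\nu^X]_b\big\|_p&\leq C,\label{eq:oneA}\\
\big\|[u^X_n]_b\big\|_p&\leq Cn^{\epsilon},\label{eq:oneB}\\
\Big\|\int fu^X_n\d z-\nu^X(f)\Big\|_p&\leq Cn^{-1+\epsilon}\,[f]_b.\label{eq:oneC}
\end{align}
\end{proposition}

For a fixed Lipschitz function $f$, a rate slightly better than \eqref{eq:oneC} follows from \cite[Theorem 1.6]{Wang}. What matters here is that \eqref{eq:oneC} asks for no regularity of $f$, and involves only a norm that \eqref{eq:oneA} and \eqref{eq:oneB} control. We may therefore use one path as a test function for the other. In the expression $4\pi^2nmD^{X,Y}_{n,m}=\int u^X_nu^Y_m\d z$, we will replace first $u^X_n$ by $\nu^X$, and then $u^Y_m$ by $\nu^Y$.

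Here is the idea behind \eqref{eq:oneC}. Up to an additive constant, let $W_t(z)=-i\log(X_t-z)$. Its real part is the winding angle around $z$, and we arrange for it to stay in the upper half-plane. With $N=(2n-1)\pi$, consider the two harmonic functions
\[
-N\arg(1-w/N)\qquad\text{and}\qquad\Im w .
\]
Each of them turns $W_t(z)$ into a local martingale. The first is bounded, so we still have a martingale after integration against $f(z)\d z$. The second gives, after integration, the logarithmic potential of $f$ at $X_t$, whose total drift is $-\pi\nu^X(f)$. The difference of the two functions approximates $\pi N\one_{\Re w>N}$, and its gradient has norm $|w/(N-w)|$. This one ratio controls all the errors, and we estimate it by applying It\^o's formula to one of its fractional powers.

Section~\ref{sec:potentials} gathers three elementary bounds. Proposition~\ref{prop:one} is proved in Section~\ref{sec:one}, Theorem~\ref{th:area} in Section~\ref{sec:two}, and Theorem~\ref{th:measure} in Section~\ref{sec:measure}.

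\medskip
Until the end of Subsection~\ref{sub:disc}, we work in the closed disc $B$ of centre $0$ and \emph{diameter} $1$. The Brownian motion $X$ starts from $0$, and $\tau\leq1$ is a stopping time such that $X_t\in B$ for all $t\leq\tau$. Without superscript, $\nu$, $\D_n$ and $u_n$ refer to the path $X_{|[0,\tau]}$; they are all carried by $B$. Test functions $f$ are real, Borel, deterministic, and zero outside $B$. Constants $C$ may depend on the various exponents, but never on $n$, $f$, $\tau$ or a point of $B$.

\section{Bounds on potentials}\label{sec:potentials}

Let $\sigma$ be a positive measure carried by $B$. Projecting $x$ onto $B$ can only increase $U_a\sigma(x)$, so the supremum that defines $[\sigma]_a$ may be restricted to $B$. As $B$ has diameter $1$, it follows that $[\sigma]_a$ is non-decreasing in $a$. The first lemma, a form of the Sobolev embedding, replaces this supremum by an integral.

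\begin{lemma}\label{le:sup}
Let $0<a<c<2$ and $p>2/(c-a)$. There is a constant $C$, independent of $\sigma$, such that
\[
[\sigma]_a^p\leq C\int_B\big(U_c\sigma(v)\big)^p\d v .
\]
\end{lemma}
\begin{proof}
Let $x,z\in B$ and $r=|x-z|$. The disc $x+r(B-x)$ is contained in $B$ and has area $\pi r^2/4$. Its points $v$ satisfy $|v-x|\leq r$ and $|v-z|\leq2r$. Hence
\[
|x-z|^{-a}\leq\frac{16}{\pi}\int_B|x-v|^{c-a-2}\,|v-z|^{-c}\d v ,
\]
where both sides are infinite if $x=z$. Integrate against $\sigma({\rm d}z)$ and apply H\"older's inequality in $v$. The assumption on $p$ says that $|\cdot|^{c-a-2}$ is locally in $L^{p/(p-1)}$.
\end{proof}

\begin{lemma}\label{le:occupation}
For all $a\in(0,2)$ and $p\in[1,\infty)$, we have $\|[\nu]_a\|_p\leq C$.
\end{lemma}
\begin{proof}
This is Kac's moment argument. Fix $c\in(a,2)$. By scaling, and because $X_1$ has a bounded density, $\E|X_t-v|^{-c}\leq Ct^{-c/2}$ for all $v\in\R^2$. Ordering the times and using the Markov property, we get for every positive integer $k$
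\[
\E\big[(U_c\nu(v))^k\big]\leq\E\Big[\Big(\int_0^1\frac{{\rm d}t}{|X_t-v|^c}\Big)^k\Big]\leq k!\Big(C\int_0^1t^{-c/2}\d t\Big)^k .
\]
Apply Lemma~\ref{le:sup} with an integer exponent $k>\max(p,2/(c-a))$.
\end{proof}

\begin{lemma}\label{le:poles}
Let $1\leq c<b<2$ and $b-c\leq\alpha\leq1$. For all $x,v\in B$,
\[
\int\frac{\sigma({\rm d}z)}{|v-z|^c\,|x-z|^\alpha}\leq4\,[\sigma]_b\,|x-v|^{b-c-\alpha}.
\]
\end{lemma}
\begin{proof}
Let $r$ be the smaller and $r'$ the larger of the two distances $|v-z|$ and $|x-z|$. The integrand is at most $r^{-c}(r')^{-\alpha}\leq r^{-b}(r')^{b-c-\alpha}$. We conclude since $r^{-b}\leq|v-z|^{-b}+|x-z|^{-b}$, $r'\geq|x-v|/2$, and $-1\leq b-c-\alpha\leq0$.
\end{proof}

\section{Comparison between \texorpdfstring{$u_n$}{u\_n} and the occupation measure}\label{sec:one}

In this section we prove Proposition~\ref{prop:one}. We fix $\epsilon\in(0,1)$ and $n\geq1$, and set
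\[
N=(2n-1)\pi,\qquad\delta=N^\epsilon\geq1 .
\]

\subsection{It\^o's formula integrated over the disc}

For $z\in B$ outside the path and $t\leq\tau$, let $\Theta_t(z)$ be the increment between times $0$ and $t$ of a continuous argument of $X-z$, and let
\[
W_t(z)=\Theta_t(z)+i\Big(\delta+\log\frac1{|X_t-z|}\Big).
\]
Points are polar, so $W(z)$ is almost surely well defined for each $z\neq0$, and the path has zero area. We ignore the corresponding null sets. Since $|X_t-z|\leq1$,
\begin{equation}\label{eq:height}
\delta\leq\Im W_t(z)\leq\frac{\delta}{|X_t-z|}.
\end{equation}
The closing segment contributes an angle in $(-\pi,\pi)$ around any point that does not lie on it. Therefore, up to a set of zero area,
\begin{equation}\label{eq:Dn}
\D_n=\{z\in B:\Re W_\tau(z)>N\}.
\end{equation}

\begin{lemma}\label{le:ito}
\emph{(i)} Let $F$ be holomorphic on the upper half-plane, with $\Im F$ bounded on $\{\Im w\geq\delta\}$, and let $f$ be integrable. Almost surely, for all $t\leq\tau$,
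\[
\int_Bf\,\Im\big(F(W_t)-F(W_0)\big)\d z=\Re\int_0^t\Big(\int_B\frac{f(z)F'(W_s(z))}{z-X_s}\d z\Big)\d X_s .
\]
\emph{(ii)} Let $f$ be bounded. Almost surely,
\[
\int_Bf\,\Im(W_\tau-W_0)\d z=\Re\int_0^\tau\Big(\int_B\frac{f(z)}{z-X_s}\d z\Big)\d X_s-\pi\nu(f).
\]
\end{lemma}
\begin{proof}
\diams Fix $z\neq0$. Up to a constant, $W_t(z)$ is a continuous determination of $-i\log(X_t-z)$. It\^o's formula for holomorphic functions gives
\[
\Im\big(F(W_t(z))-F(W_0(z))\big)=\Re\int_0^tH_s(z)\d X_s,\qquad H_s(z)=\frac{F'(W_s(z))}{z-X_s}.
\]
The left-hand side is bounded uniformly in $z$ and $t$. Its expected quadratic variation $\E\int_0^\tau|H_s(z)|^2\d s$ is thus bounded uniformly in $z$, and so it is integrable for the finite measure $|f(z)|\d z$. Under this condition, the stochastic Fubini theorem \cite[Chapter IV, Theorem 65]{Protter} allows us to exchange the integrals in $f(z)\d z$ and ${\rm d}X_s$. This proves (i) at each fixed time. Both sides are continuous in $t$, the left one by dominated convergence, so (i) holds at all times simultaneously.

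\diams The left-hand side of (ii) is $h(X_\tau)-h(X_0)$, where $h(x)=-\int f(z)\log|x-z|\d z$. If $f$ is smooth with compact support in $\R^2$, then $\frac12\Delta h=-\pi f$, and It\^o's formula reads
\[
h(X_\tau)-h(X_0)=\Re\int_0^\tau\Big(\int_{\R^2}\frac{f(z)}{z-X_s}\d z\Big)\d X_s-\pi\int_0^\tau f(X_s)\d s .
\]
In general, apply this to mollifications of $f$. They are uniformly bounded, are supported in a fixed disc, and converge to $f$ almost everywhere. Since $\log|z|$ and $1/z$ are locally integrable and $X_s$ has a density, each term converges in $L^2(\Omega)$ by dominated convergence.
\end{proof}

\subsection{\texorpdfstring{$L^p$}{Lp} bounds for the error}

We set
\[
\zeta(w)=\frac{w}{N-w}=\frac{N}{N-w}-1,\qquad Z_t(z)=\zeta(W_t(z)).
\]
The M\"obius map $\zeta$ preserves the upper half-plane, and $|\zeta(w)|\geq1$ when $\Re w>N$. For $\Im w\geq\delta$,
\begin{equation}\label{eq:zeta}
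|\zeta(w)|\leq2N,\qquad\Big|\frac{\zeta'(w)}{\zeta(w)}\Big|=\Big|\frac1w+\frac1{N-w}\Big|\leq\frac2\delta .
\end{equation}
At time $0$, $Z$ is of order $\delta/N$. We now show that it remains about as small once it is averaged in $z$. The reason is the second inequality in \eqref{eq:zeta}, for the sake of which $W$ was shifted by $i\delta$.

\begin{proposition}\label{prop:Z}
Let $1\leq a<b<2$ and $p\in[1,\infty)$. For every bounded $f$,
\[
\Big\|\sup_{t\leq\tau}\,[fZ_t]_a\Big\|_p\leq CN^{-1+3\epsilon}\,[f]_b .
\]
\end{proposition}
\begin{proof}
We may assume that $f\geq0$ and that $p$ is as large as we wish. Set
\[
\gamma=1-\epsilon,\qquad\psi_t=|Z_t|^\gamma,\qquad Q_a=\sup_{t\leq\tau}\,[f\psi_t]_a .
\]
By \eqref{eq:zeta}, $|Z_t|\leq(2N)^\epsilon\psi_t$. It is thus enough to prove that $\|Q_a\|_p\leq CN^{-1+2\epsilon}[f]_b$.

\diams We begin with time $0$. We have $W_0(z)=iy$ with $y=\delta+\log(1/|z|)\geq1$. For any fixed $\alpha>0$, this gives
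\[
\psi_0(z)\leq(y/N)^\gamma\leq N^{-\gamma}y\leq CN^{-1+2\epsilon}|z|^{-\alpha}.
\]
Lemma~\ref{le:poles}, with $x=0$ and $\alpha=b-c$, then shows that for each $c\in[1,b)$,
\begin{equation}\label{eq:initial}
[f\psi_0]_c\leq CN^{-1+2\epsilon}[f]_b .
\end{equation}

\diams Next, we claim that whenever $1\leq a<a'<b$ and $p>4/(a'-a)$,
\begin{equation}\label{eq:step}
\|Q_a\|_p\leq CN^{-1+2\epsilon}[f]_b+\frac C\delta\,\|Q_{a'}\|_{2p}.
\end{equation}
Let $F=i(-i\zeta)^\gamma$, with the principal branch of the power. Since $-i\zeta$ has positive real part, and by \eqref{eq:zeta}, we have on $\{\Im w\geq\delta\}$
\[
\cos(\pi\gamma/2)\,|\zeta|^\gamma\leq\Im F\leq|\zeta|^\gamma\leq2N,\qquad|F'|\leq\frac2\delta\,|\zeta|^\gamma .
\]
Put $c=(a+a')/2$ and fix $v\in B$. We apply Lemma~\ref{le:ito}(i) to $F$ and to the integrable function $z\mapsto f(z)|v-z|^{-c}$. It gives
\[
\cos(\pi\gamma/2)\,U_c(f\psi_t)(v)\leq[f\psi_0]_c+M_t,\qquad t\leq\tau,
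\]
where $M$ is a continuous martingale started from $0$. By Lemma~\ref{le:poles}, with $\alpha=1$ and with $a'$ in place of $b$,
\begin{align*}
\langle M\rangle_\tau&\leq\frac4{\delta^2}\int_0^\tau\Big(\int_B\frac{f(z)\psi_s(z)}{|v-z|^c\,|X_s-z|}\d z\Big)^2\d s\\
&\leq\frac{64}{\delta^2}\,Q_{a'}^2\int_0^\tau\frac{{\rm d}s}{|X_s-v|^{2-(a'-a)}}
\leq\frac{64}{\delta^2}\,Q_{a'}^2\,[\nu]_{2-(a'-a)} .
\end{align*}
The Burkholder--Davis--Gundy inequality, the Cauchy--Schwarz inequality and Lemma~\ref{le:occupation} give $\|\sup_{t\leq\tau}|M_t|\|_p\leq C\delta^{-1}\|Q_{a'}\|_{2p}$. Together with \eqref{eq:initial}, this bounds $\|\sup_{t\leq\tau}U_c(f\psi_t)(v)\|_p$ by the right-hand side of \eqref{eq:step}, uniformly in $v$. The claim follows, because by Lemma~\ref{le:sup},
\[
\E[Q_a^p]\leq C\int_B\E\Big[\sup_{t\leq\tau}\big(U_c(f\psi_t)(v)\big)^p\Big]\d v .
\]

\diams Finally, let $k=\lceil2/\epsilon\rceil$, which does not depend on $n$. Choose $a=a_0<a_1<\dots<a_k<b$, and take $p$ larger than every $4/(a_{j+1}-a_j)$. Using \eqref{eq:step} $k$ times, we get
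\[
\|Q_a\|_p\leq CN^{-1+2\epsilon}[f]_b+C\delta^{-k}\,\|Q_{a_k}\|_{2^kp}.
\]
The last term is at most $CN^{-1}[f]_b$, since $\delta^{-k}\leq N^{-2}$ and since $Q_{a_k}\leq2N[f]_b$ by \eqref{eq:zeta}.
\end{proof}

\subsection{The estimates in the disc}\label{sub:disc}

With the principal branch of the logarithm, let
\[
G(w)=-N\log(1-w/N)-w .
\]
This function is holomorphic outside $[N,\infty)$ and satisfies $G'=\zeta$. On the upper half-plane, the imaginary part of $G(w)+w$ lies in $(0,\pi N)$.

\begin{lemma}\label{le:G}
For $w=\vartheta+iy$ with $\vartheta\in\R$ and $y\geq1$,
\[
\big|\Im G(w)-2\pi^2n\,\one_{\vartheta>N}\big|\leq17\,y\,|\zeta(w)| .
\]
\end{lemma}
\begin{proof}
\diams If $|w|\leq N/2$, the indicator vanishes and $G(\vartheta)$ is real. On the vertical segment from $\vartheta$ to $w$, we have $|G'|\leq2|w|/N\leq3|\zeta(w)|$. Hence $|\Im G(w)|\leq3y|\zeta(w)|$.

\diams If $|w|>N/2$, we use $2\pi^2n=\pi N+\pi^2$ and
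\[
\big|-\arg(1-w/N)-\pi\one_{\vartheta>N}\big|=\arcsin\frac y{|N-w|}\leq\frac{\pi y}{2|N-w|}\leq\frac\pi N\,y\,|\zeta(w)| .
\]
The quantity to be bounded is thus at most $\pi y|\zeta(w)|+y+\pi^2\one_{\vartheta>N}$. We conclude since $|\zeta(w)|\geq1/3$, $\one_{\vartheta>N}\leq y|\zeta(w)|$ and $\pi+3+\pi^2\leq17$.
\end{proof}

We can now prove the three estimates of Proposition~\ref{prop:one} for the stopped path. We obtain them with $4\epsilon$ in place of $\epsilon$, which is enough since $\epsilon$ is arbitrary.

\diams The estimate \eqref{eq:oneA} is Lemma~\ref{le:occupation}.

\diams By \eqref{eq:Dn}, $u_n\leq2\pi n|Z_\tau|\one_B$ almost everywhere. Apply Proposition~\ref{prop:Z} to $f=\one_B$, with the exponents $b<b'$ for some $b'\in(b,2)$. As $[\one_B]_{b'}$ is finite, we get $\|[u_n]_b\|_p\leq CN^{3\epsilon}$, which is \eqref{eq:oneB}.

\diams Let $f$ be bounded. Apply Lemma~\ref{le:ito}(i) to $F(w)=G(w)+w$, and subtract Lemma~\ref{le:ito}(ii). Since $G'=\zeta$, we obtain
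\begin{equation}\label{eq:identity}
\int_Bf\,\Im\big(G(W_\tau)-G(W_0)\big)\d z=\pi\nu(f)+\Re\int_0^\tau\Big(\int_B\frac{f(z)Z_s(z)}{z-X_s}\d z\Big)\d X_s .
\end{equation}
Let $S=\sup_{t\leq\tau}[fZ_t]_1$. By Lemma~\ref{le:G}, \eqref{eq:height} and \eqref{eq:Dn}, and because $\Re W_0=0$, we have for almost every $z\in B$
\[
|\Im G(W_\tau(z))-\pi u_n(z)|\leq17\delta\,\frac{|Z_\tau(z)|}{|X_\tau-z|},\qquad
|\Im G(W_0(z))|\leq17\delta\,\frac{|Z_0(z)|}{|X_0-z|}.
\]
Hence the left-hand side of \eqref{eq:identity} differs from $\pi\int fu_n\d z$ by at most $34\delta S$. The last term of \eqref{eq:identity} has quadratic variation at most $S^2$. The Burkholder--Davis--Gundy inequality and Proposition~\ref{prop:Z} give
\[
\Big\|\int fu_n\d z-\nu(f)\Big\|_p\leq C\delta\,\|S\|_p\leq CN^{-1+4\epsilon}[f]_b ,
\]
which is \eqref{eq:oneC}.

\subsection{Elimination of the stopping time}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
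The statement is invariant under translations, so we assume that $X_0=0$. For an integer $j\geq1$, consider the Brownian motion $X^j_t=j^{-1}X_{j^2t}$, stopped at the minimum $\tau_j$ of $j^{-2}$ and of its hitting time of $\partial B$. Let $\nu^j$ and $u^j_n$ be associated with this stopped path. Let $f_j(z)=f(jz)\one_B(z)$, so that $[f_j]_b\leq j^{b-2}[f]_b\leq[f]_b$.

Let $J$ be the smallest integer strictly larger than $2\sup_{t\leq1}|X_t|$. On the event $\{J=j\}$, we have $\tau_j=j^{-2}$, and a change of variables gives
\begin{gather*}
[\nu^X]_b=j^{2-b}[\nu^j]_b,\qquad[u^X_n]_b=j^{2-b}[u^j_n]_b,\\
\int fu^X_n\d z-\nu^X(f)=j^2\Big(\int f_ju^j_n\d z-\nu^j(f_j)\Big).
\end{gather*}
Let $V$ be one of the three left-hand sides, and $V_j$ its counterpart for $X^j$ and $f_j$. By the Cauchy--Schwarz inequality,
\[
\|V\|_p\leq\sum_{j\geq1}j^2\,\|V_j\one_{J=j}\|_p\leq\Big(\sum_{j\geq1}j^2\,\mathbb P(J=j)^{\frac1{2p}}\Big)\sup_{j\geq1}\|V_j\|_{2p}.
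\]
The series converges because $J$ has Gaussian tails. Subsection~\ref{sub:disc}, whose constants do not depend on the stopping time, gives the required bound on the supremum.
\end{proof}

\section{From one path to two}\label{sec:two}

We return to the two independent Brownian motions of the introduction, and we include a test function for later use.

\begin{proposition}\label{prop:two}
For all $p\in[1,\infty)$ and $\epsilon>0$, there is a constant $C$ such that for all starting points and all continuous $f:\R^2\to[-1,1]$,
\[
\Big\|\sup_{1\leq m\leq n}m^{1-\epsilon}\,\big|4\pi^2\mu^{X,Y}_{n,m}(f)-\ell^{X,Y}(f)\big|\Big\|_p\leq C .
\]
\end{proposition}
\begin{proof}
We may assume that $\epsilon<1$ and $p>4/\epsilon$. We use Proposition~\ref{prop:one} with $b=3/2$ and with $\epsilon/4$ in place of $\epsilon$. Write $4\pi^2\mu^{X,Y}_{n,m}(f)-\ell^{X,Y}(f)=R_{n,m}+R_m$, where
\[
R_{n,m}=\int fu^Y_mu^X_n\d z-\nu^X(fu^Y_m),\qquad R_m=\nu^X(fu^Y_m)-\ell^{X,Y}(f).
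\]

\diams Conditionally on $Y$, apply \eqref{eq:oneC} to $X$ and to the bounded function $fu^Y_m$. Then apply \eqref{eq:oneB} to $Y$. For $m\leq n$, we get
\begin{equation}\label{eq:Rnm}
\|R_{n,m}\|_p\leq Cn^{-1+\epsilon/4}\,\big\|[u^Y_m]_b\big\|_p\leq Cn^{-1+\epsilon/2}.
\end{equation}

\diams For $r>0$, let $g_r=f\cdot(\varphi_r*\nu^X)$. This function is bounded and depends only on $X$. Moreover $[g_r]_b\leq[\nu^X]_b$, because $U_b(\varphi_r*\nu^X)=\varphi_r*U_b\nu^X$. Conditionally on $X$, apply \eqref{eq:oneC} to $Y$ and $g_r$. Then apply \eqref{eq:oneA} to $X$. Uniformly in $r$, we get
\[
\Big\|\int g_ru^Y_m\d z-\nu^Y(g_r)\Big\|_p\leq Cm^{-1+\epsilon/2}.
\]
Now let $r\to0$. By \eqref{eq:ell}, $\nu^Y(g_r)$ tends to $\ell^{X,Y}(f)$ almost surely. The bounded function $fu^Y_m$ is continuous outside the loop obtained by closing $Y$. This loop has zero area and is independent of $X$, so almost surely, $X_s$ lies outside it for almost every $s$. Hence, almost surely,
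\[
\int g_ru^Y_m\d z=\int_0^1\big(\varphi_r*(fu^Y_m)\big)(X_s)\d s\underset{r\to0}{\longrightarrow}\nu^X(fu^Y_m).
\]
By Fatou's lemma,
\begin{equation}\label{eq:Rm}
\|R_m\|_p\leq Cm^{-1+\epsilon/2}.
\end{equation}

\diams We bound the suprema by sums. By \eqref{eq:Rnm} and \eqref{eq:Rm},
\[
\E\Big[\sup_{m\leq n}\big|m^{1-\epsilon}R_{n,m}\big|^p\Big]+\E\Big[\sup_m\big|m^{1-\epsilon}R_m\big|^p\Big]
\leq C\sum_{n\geq1}\sum_{m=1}^nn^{-p\epsilon/2}+C\sum_{m\geq1}m^{-p\epsilon/2},
\]
which is finite since $p\epsilon>4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:area}]
The first assertion is Proposition~\ref{prop:two} with $f=1$. For the second, choose $0<\epsilon<1-\kappa$. The sequence under consideration is then bounded in absolute value by $m^{\kappa-1+\epsilon}$ times a single random variable, which belongs to every $L^p$.
\end{proof}

\section{Convergence of the measures}\label{sec:measure}

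Only a compactness argument is now needed.

\begin{proof}[Proof of Theorem~\ref{th:measure}]
Let $\Delta_n=\mu^{X,Y}_{n,m(n)}-\ell^{X,Y}/4\pi^2$. These signed measures are all carried by the closed disc $K$ of centre $0$ and radius $\rho=\sup_{t\leq1}|X_t|$. Their total variations are at most
\[
\Lambda=\frac{\ell^{X,Y}(\R^2)}{4\pi^2}+\sup_{1\leq m\leq n}nmD^{X,Y}_{n,m}.
\]
Since $D^{X,Y}_{1,1}\leq\pi\rho^2$, Theorem~\ref{th:area} shows that $\Lambda$ belongs to every $L^p$.

\diams Fix a countable family $\mathcal F$ that is dense, for the uniform norm, among the continuous functions with compact support in $\R^2$. By Proposition~\ref{prop:two}, almost surely, $\Lambda$ is finite and $\Delta_n(f)\to0$ for all $f\in\mathcal F$. On this event, the linear forms $\Delta_n$ on $\mathcal C(K)$ have norm at most $\Lambda$ and tend to $0$ on a dense subset. They therefore tend to $0$ on all of $\mathcal C(K)$, uniformly on compact subsets. In particular, the weak convergence holds. By the Arzel\`a--Ascoli theorem, the $1$-Lipschitz functions that vanish at $0$ form a compact subset of $\mathcal C(K)$, so the convergence for $d_1$ also holds almost surely.

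\diams These functions are bounded by $\rho$ on $K$. Hence $d_1(\mu^{X,Y}_{n,m},\ell^{X,Y}/4\pi^2)\leq\rho\Lambda$, which belongs to every $L^p$. The convergence in $L^p$ follows by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R.~F. Bass and D.~Khoshnevisan, \emph{Intersection local times and Tanaka formulas}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{29} (1993), 419--451.

\bibitem{Durrett} R.~Durrett, \emph{A new proof of Spitzer's result on the winding of two dimensional Brownian motion}, Ann. Probab. \textbf{10} (1982), 244--246.

\bibitem{GHR} D.~Geman, J.~Horowitz and J.~Rosen, \emph{A local time analysis of intersections of Brownian paths in the plane}, Ann. Probab. \textbf{12} (1984), 86--107.

\bibitem{LeGall} J.-F. Le~Gall, \emph{Sur le temps local d'intersection du mouvement brownien plan et la m\'ethode de renormalisation de Varadhan}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 314--331.

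\bibitem{PitmanYor} J.~Pitman and M.~Yor, \emph{Asymptotic laws of planar Brownian motion}, Ann. Probab. \textbf{14} (1986), 733--779.

\bibitem{Protter} P.~E. Protter, \emph{Stochastic Integration and Differential Equations}, second edition, Springer, 2004.

\bibitem{Rosen} J.~Rosen, \emph{A representation for the intersection local time of Brownian motion in space}, Ann. Probab. \textbf{13} (1985), 145--153.

\bibitem{LAWA} I.~Sauzedde, \emph{L\'evy area without approximation}, arXiv:2101.03992 (2021).

\bibitem{BWE} I.~Sauzedde, \emph{Planar Brownian motion winds evenly along its trajectory}, arXiv:2102.12372 (2021).

\bibitem{Sauzedde} I.~Sauzedde, \emph{Winding and intersection of Brownian motions}, arXiv:2112.01645 (2021).

\bibitem{Green} I.~Sauzedde, \emph{Brownian windings, stochastic Green's formula and inhomogeneous magnetic impurities}, arXiv:2301.00551 (2023).

\bibitem{Spitzer} F.~Spitzer, \emph{Some theorems concerning 2-dimensional Brownian motion}, Trans. Amer. Math. Soc. \textbf{87} (1958), 187--197.

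\bibitem{Wang} Q.~Wang, Z.~Li, B.~Qiu, Q.~Guo, S.~Wang, Y.~Zhong and R.~Xia, \emph{Points around which planar Brownian motion winds $n$ times: almost sure asymptotics at a single level}, arXiv:2612.18084 (2026).

\bibitem{Werner} W.~Werner, \emph{Sur les points autour desquels le mouvement brownien plan tourne beaucoup}, Probab. Theory Related Fields \textbf{99} (1994), 111--144.

\bibitem{WernerGreen} W.~Werner, \emph{Formule de Green, lacet brownien plan et aire de L\'evy}, Stochastic Process. Appl. \textbf{57} (1995), 225--245.

\bibitem{Yor} M.~Yor, \emph{Compl\'ements aux formules de Tanaka--Rosen}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 332--349.

\end{thebibliography}

\end{document}
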